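\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,slashed,hyperref}
\usepackage[margin=2.6cm]{geometry}
\def\baselinestretch{1.2}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\partial}
\newcommand{\z}{\zeta}
\newcommand{\g}{\gamma}
\newcommand{\q}{\vec{q}}
\newcommand{\x}{\vec{x}}
\newcommand{\bN}{\bar{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\fnl}{f_{NL}}
\newcommand{\gnl}{g_{NL}}
\newcommand{\geff}{g_{\mathrm{eff}}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{\bf Holographic Non-Gaussianity Beyond the Bispectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the higher-order non-Gaussianity of a universe whose early, non-geometric phase is dual to a weakly coupled three-dimensional super-renormalisable quantum field theory (QFT). Predictions for such models have so far stopped at 3-point functions. Working to leading order in the coupling and in $1/N$, we obtain the complete scalar trispectrum in closed form, including graviton exchange and allowing arbitrary non-minimal couplings. For the models in which McFadden and Skenderis found $\fnl=5/36$, the trispectrum depends on the field content only through the tensor-to-scalar ratio $r$. Its amplitude in the tetrahedral configuration is $\gnl\approx 0.0583-0.0615\,r$. For general non-minimal couplings we derive a sharp inequality between $\gnl$, $\fnl$ and $r$.

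We then pass to arbitrary order. We give all scalar vertices explicitly, and find a closed-form generating function for the growth per e-fold of every cumulant of the smoothed curvature perturbation. In the models with $\fnl=5/36$ mentioned above, each normalised cumulant is a pure number, the first two being $3-\pi^2/4$ and $24-3\pi^2+\pi^4/16$.
\end{abstract}

\tableofcontents

\section{Introduction}

The power spectrum of the primordial curvature perturbation $\z$ is known with high precision, but it says little about the interactions present when the perturbations were generated. This information is carried by the higher correlation functions, starting with the bispectrum and the trispectrum. Neither has been detected. For two standard shapes, the Planck constraints are \cite{Planck}
\begin{equation}
\fnl^{equil.}=-26\pm47,\qquad \gnl^{local}=(-5.8\pm6.5)\times10^4 .
\end{equation}

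In holographic cosmology \cite{MS0}, these correlators are computed from a three-dimensional QFT by combining gauge/gravity duality with the domain-wall/cosmology correspondence. When the QFT is weakly coupled, the early universe has no geometric description, and QFT perturbation theory replaces the usual inflationary calculation. The best studied models are $SU(N)$ gauge theories with massless adjoint matter and effective coupling $\geff^2=g_{\mathrm{YM}}^2N/q$. Their power spectra are known to two loops \cite{CDRS} and have been fitted to the Planck data \cite{Afshordi}.

The non-Gaussianity of these models was first studied by McFadden and Skenderis \cite{MS}. They derived a holographic formula for the bispectrum and evaluated it for theories whose scalars are minimally or conformally coupled. At leading order the answer is precisely the equilateral template of \cite{Equil}, with $\fnl=5/36$ for any field content. The 3-point functions involving tensors followed in \cite{MS3,BMS}, general non-minimal couplings in \cite{KN}, soft limits in \cite{Soft}, and cross-correlations with a vector field in \cite{CFN}.

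Much less is known beyond three points. The trispectrum was posed as a problem in \cite{MS}, where it was also anticipated that all non-linearity parameters are independent of $N$. Corian\`o, Delle Rose and Serino \cite{CDS} computed one ingredient, the fully traced stress tensor 4-point function of free fields together with its contact terms. Formal expressions for higher cosmological correlators in terms of a dual generating functional follow from the wavefunction approach of \cite{Maldacena}; see \cite{GU,GKRT,CN}. To our knowledge, however, no cosmological correlator with more than three points has been evaluated in these models. In particular, it has not been known whether the universality of $\fnl=5/36$ persists at higher orders.

Our first goal is to compute the full trispectrum. The result, equation \eqref{tri}, is an elementary function of the momenta, valid for arbitrary non-minimal couplings. For the models of \cite{MS}, its amplitude in the tetrahedral configuration is
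\begin{equation}\label{gnl_intro}
\gnl=\frac{65\sqrt3-100}{216}-\frac{25\,(67\sqrt3-48)}{27648}\,r ,
\end{equation}
where $r$ is the tensor-to-scalar ratio.

Our second goal is to reach arbitrary order. A Weyl transformation turns the $\z$-dependence of the partition function into that of a Schr\"odinger determinant. From this we read off all scalar vertices, and hence every $n$-point function of $\z$ up to graviton exchange terms of order $r$. For spherically smoothed observables graviton exchange vanishes, and we are able to sum all tree diagrams. If $\delta\z$ is the difference between $\z$ smoothed on two scales a large number $L$ of e-folds apart, we find
\begin{equation}\label{cum_intro}
\langle\delta\z^{\,n}\rangle_c=\Delta_S^{2(n-1)}\big[C_nL+O(L^0)\big],
\end{equation}
where $\Delta_S^2$ is the amplitude of the power spectrum and $C_n$ is given for every $n$ by \eqref{E} and \eqref{Cn}. For the models of \cite{MS}, all the $C_n$ are independent of the field content.

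Our assumptions are those of \cite{MS}. The holographic formulae are derived where Einstein gravity is valid and postulated to hold in the non-geometric phase, and all predictions are at leading order in $\geff^2$ and $1/N^2$.

The plan of the paper is as follows. In Section \ref{sec:formulae} we extend the response function method of \cite{MS} to arbitrary order. In Section \ref{sec:QFT} we carry out the QFT calculations. Section \ref{sec:tri} contains the trispectrum and Section \ref{sec:cum} the cumulants, each followed by independent checks. We conclude in Section \ref{sec:disc}. The loop integrals are collected in two appendices.

\section{Holographic formulae at arbitrary order}
\label{sec:formulae}

The diagrammatic rules we arrive at in this section are those familiar from the wavefunction approach \cite{Maldacena,GU,GKRT,CN}. We derive them within the framework of \cite{MS} in order to fix the analytic continuation and the contact terms, both of which affect the predictions.

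\subsection{Response functions}

Domain-walls ($\sigma=+1$) and cosmologies ($\sigma=-1$) are both described by the ADM action
\begin{equation}\label{ADM}
S=\frac{1}{2\kappa^2}\int\dd z\,\dd^3x\,\alpha\sqrt g\Big[K_{ij}K^{ij}-K^2+\alpha^{-2}(\dot\Phi-\beta^i\D_i\Phi)^2+\sigma\big({-R}+g^{ij}\D_i\Phi\D_j\Phi+2\kappa^2V\big)\Big],
\end{equation}
with lapse $\alpha$ and shift $\beta^i$. We take the backgrounds to be those of \cite{MS}, namely asymptotically (A)dS or asymptotically power-law. The early-time or interior region lies at $\tau=\int\dd z/a\to-\infty$, where we assume that background quantities vary no faster than powers of $\tau$. We work in comoving gauge,
\begin{equation}\label{gauge}
\Phi=\varphi(z),\qquad g_{ij}=a^2e^{2\z}[e^{\g}]_{ij},\qquad \g_{ii}=\D_i\g_{ij}=0 .
\end{equation}
The tensor is expanded in real polarisations $e_{ij}(\q)=e_{ij}(-\q)$ with $e_{ij}e_{ij}=1$, and $X$ denotes either $\z$ or one of the two tensor amplitudes.

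Solving the constraints order by order gives a reduced Hamiltonian $H$ for the fields $X$. We discard total $z$-derivatives only at quadratic order and below, which changes the on-shell action by real local terms. The linearised modes $X_q$ then obey
\begin{equation}\label{lin}
\frac{\dd}{\dd z}\big(m\dot X_q\big)=\sigma\,m\,a^{-2}q^2X_q ,
\end{equation}
where $m=a^5\dot\varphi^2/\dot a^2$ for $\z$ and $m=a^3/4$ for tensors.

Let $\kappa^{-2}\cS$ be the on-shell action as a functional of the fields at $z$. We define response functions $\Omega_n$ by
\begin{equation}\label{expansion}
\cS=\sum_{n\ge2}\frac1{n!}\int\prod_i[\dd q_i]\,(2\pi)^3\delta\big(\textstyle\sum_i\q_i\big)\,\Omega_n(z,\q_i)\,X(\q_1)\cdots X(\q_n),
\end{equation}
where $[\dd q]=\dd^3q/(2\pi)^3$ and sums over field labels are implicit. Since $\delta\cS/\delta X$ is $\kappa^2$ times the canonical momentum, the functions $\Omega$ and $\Lambda$ of \cite{MS} are $\Omega_2$ and $\Omega_3/2$. Expanding the Hamilton--Jacobi equation $\D_z\cS+\kappa^2H=0$, we find $\Omega_2=m\dot X_q/X_q$ and
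\begin{equation}
\dot\Omega_n+\Big(\sum_i\frac{\Omega_2(q_i)}{m_i}\Big)\Omega_n+\mathcal X_n=0,\qquad n\geq3 .
\end{equation}
The source $\mathcal X_n$ is built from the coefficients in $H$ and the $\Omega_k$ with $k<n$. The equations are therefore solved recursively by
\begin{equation}\label{rec}
\Omega_n(z)=-\Big(\prod_i\frac1{X_{q_i}(z)}\Big)\int^z\dd z'\,\mathcal X_n(z')\prod_iX_{q_i}(z'),
\end{equation}
with the lower limit at $\tau\to-\infty$.

For a cosmology we take $X_q\sim e^{-iq\tau}$ at early times, with the usual rotation of the contour. At tree level, $\exp(-i\cS/\kappa^2)$ is then the conjugate of the Bunch--Davies wavefunction. The probability distribution of the fields is thus proportional to $e^{-\Gamma}$, where
\begin{equation}\label{Gamma}
\Gamma=-2\kappa^{-2}\,\im\cS .
\end{equation}
By parity, $\Omega_n$ is even under $\q_i\to-\q_i$. The coefficients of $\Gamma$ in an expansion of the form \eqref{expansion} are therefore $\Gamma_n=-2\kappa^{-2}\,\im\Omega_n$.

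\subsection{Analytic continuation}

We mark domain-wall quantities with a bar. Consider domain-wall momenta $\lambda\q_i$, with the $\q_i$ and the polarisations held fixed. After rescaling $\beta^i\to\beta^i/\lambda$, the integrand of \eqref{ADM} depends on $\sigma$, $\lambda$ and $\kappa$ only through $\sigma\lambda^2$ and $\sigma\kappa^2$. The domain-wall equations with $\lambda=-i$ and $\bar\kappa^2=-\kappa^2$ therefore coincide with the cosmological ones at every order.

The boundary conditions match as well. For $\mathrm{Re}\,\lambda>0$, the regular domain-wall mode behaves as $e^{\lambda q\tau}$ in the interior, so the integrals \eqref{rec} converge. This mode has no zeros, because \eqref{lin} gives
\begin{equation}
mX^*\dot X=\int^z\dd z'\,m\big(|\dot X|^2+\lambda^2q^2a^{-2}|X|^2\big)\neq0 .
\end{equation}
By induction on $n$, each $\bar\Omega_n(\lambda\q_i)$ is analytic for $\mathrm{Re}\,\lambda>0$. The limit $\lambda\to-i$ yields the Bunch--Davies modes with the correct damping at early times, so that
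\begin{equation}\label{cont}
\bar\Omega_n(-i\q_i)=\Omega_n(\q_i).
\end{equation}
Note that for $n\geq4$ the magnitudes of partial sums, such as $q_{12}=|\q_1+\q_2|$, are continued along with the $q_i$.

\subsection{Cosmological correlators from the dual QFT}

Let $W=\ln Z$ be the generating functional of the dual QFT on the metric $e^{2\z}[e^\g]_{ij}$, with constant couplings. The standard holographic dictionary \cite{PS,KST} states that
\begin{equation}
W=-\bar\kappa^{-2}\lim_{z\to\infty}\big(\bar\cS+\cS_{\rm ct}\big).
\end{equation}
(In the power-law case the dictionary refers to the dual frame metric, which on our constant-$\Phi$ slices differs from \eqref{gauge} by a constant factor.) The counterterms $\cS_{\rm ct}$ are local, with real coefficients and even numbers of derivatives. They remain real at $\lambda=-i$ and so drop out of \eqref{Gamma}. Since $\bar\kappa^{-2}\propto\bN^2$, where $\bN$ is the rank of the gauge group, at late times we obtain
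\begin{equation}\label{hol}
\Gamma_n(\q_i)=-2\,\im W_n(-i\q_i)\Big|_{\bN=-iN}.
\end{equation}

The coefficients $W_n$ include all contact terms. For $n$ scalar legs, $W_n$ is a sum over partitions of the legs, each term being the connected correlator of one operator $-\delta^{|B|}S_{QFT}/\prod_{i\in B}\delta\z(\x_i)$ for every block $B$. A block of size one gives the trace $T$ of the stress tensor. A block of size two gives $T\,\delta(\x_1-\x_2)-2\Upsilon$, where $\Upsilon=\delta^{ij}\delta^{kl}\delta T_{ij}/\delta g^{kl}$. For $n=3$ this is exactly the combination found in \cite{MS}.

At leading order in $1/N^2$, the generating function $\ln\langle\exp\int J\z\rangle$ is the stationary value of $\int J\z-\Gamma$. Any Jacobian in the measure is of order $N^0$ and first enters with the loop corrections. Connected correlators are therefore sums of tree diagrams with propagators $1/\Gamma_2$ and vertices $-\Gamma_n$. Using double brackets to indicate that $(2\pi)^3\delta(\sum\q_i)$ has been removed, the trispectrum is
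\begin{equation}\label{tri_formula}
\lla\z(\q_1)\cdots\z(\q_4)\rra_c=\prod_i\frac1{\Gamma_{\z\z}(q_i)}\Big[-\Gamma_{\z\z\z\z}+\Big(\sum_X\frac{\Gamma_{\z\z X}(\q_1,\q_2)\,\Gamma_{\z\z X}(\q_3,\q_4)}{\Gamma_{XX}(q_{12})}+2\text{ perms}\Big)\Big].
\end{equation}
From here on we apply these formulae to a weakly coupled QFT.

\section{The dual QFT calculation}
\label{sec:QFT}

\subsection{Reduction to a determinant}

We consider $\cN_A$ gauge fields, $\cN_\phi$ scalars and $\cN_\psi$ fermions, all in the adjoint of $SU(\bN)$, with parity-invariant action
\begin{equation}
S_{QFT}=\frac1{g_{\rm YM}^2}\int\dd^3x\sqrt g\;\mathrm{tr}\Big[\frac14F^I_{ij}F^{Iij}+\frac12(\D\phi^J)^2+\frac12\xi_JR\,(\phi^J)^2+\bar\psi^K\slashed\nabla\psi^K+\text{interactions}\Big].
\end{equation}
The interactions are suppressed by $\geff^2$, so at leading order $W$ is a sum of one-loop determinants. We use dimensional regularisation. The one-loop integrals have no poles in three dimensions, and there is no Weyl anomaly.

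A free gauge field has the same partition function as a minimal scalar. To see this, one integrates over $F_{ij}$ in place of $A_i$, imposing the Bianchi identity with a Lagrange multiplier. The integral over $F_{ij}$ is ultralocal and leaves the minimal scalar action for the multiplier. This duality has no anomaly in odd dimensions \cite{DMW}, and it was checked diagrammatically at three points in \cite{BMS}.

We therefore let an index $M$ run over both scalars and gauge fields, with $c_M=1-8\xi_M$ for a scalar and $c_M=1$ for a gauge field. The field content will enter through
\begin{equation}\label{params}
\cN_k=\sum_Mc_M^k,\qquad\rho_k=\frac{\cN_k}{\cN_2},\qquad A=\frac{32}{\cN_2N^2},\qquad r=\frac{32\,\cN_2}{\cN_A+\cN_\phi+2\cN_\psi},
\end{equation}
where we assume $\cN_2>0$. The models of \cite{MS} have every $c_M$ equal to $0$ or $1$, and hence $\rho_k=1$ for all $k\geq1$.

Write $g_{ij}=e^{2\z}\hat g_{ij}$ with $\hat g=e^\g$, and define
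\begin{equation}\label{U}
U=\frac14e^{2\z}R=\frac14\hat R-\hat\nabla^2\z-\frac12(\hat\nabla\z)^2 .
\end{equation}
The Weyl covariance of the conformal Laplacian implies
\begin{equation}
e^{5\z/2}\big({-\nabla^2}+\xi R\big)e^{-\z/2}=-\hat\nabla^2+\frac18\hat R-\frac12(1-8\xi)\,U ,
\end{equation}
while the fermion determinant is independent of $\z$. With $\hat G=(-\hat\nabla^2+\hat R/8)^{-1}$, it follows that
\begin{equation}\label{W}
W=W_0[\hat g]-\frac{\bN^2}2\sum_M\Tr\ln\Big(1-\frac12c_M\hat GU\Big),
\end{equation}
where $W_0$ is the generating functional of $\cN_A+\cN_\phi$ conformal scalars and $\cN_\psi$ fermions. Treating the departure from conformal coupling as a source for $\phi^2$ is an idea used at three points in \cite{BMS,KN}. Determinants of the same type also arise as wavefunctions in higher-spin de Sitter gravity \cite{ADH}.

Each $W_n$ is real, proportional to $\bN^2$ and homogeneous of degree three in the momenta. The continuation in \eqref{hol} multiplies it by $(-i)^5=-i$, and so $\Gamma$ is simply $2W$ with $\bN$ replaced by $N$:
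\begin{equation}\label{master}
\Gamma=2W_0[\hat g]+\frac{32}A\sum_{k\ge1}\frac{\rho_k}{k\,2^k}\,\Tr\,(\hat GU)^k .
\end{equation}
A tree with $n$ external legs has $n-1$ more propagators than vertices. The $n$-point function is thus $A^{n-1}$ times a function independent of $N$, as anticipated in \cite{MS}.

\subsection{Scalar vertices}

For $\g=0$, the propagator $\hat G$ reduces to $G=(-\D^2)^{-1}$, and the $k=1$ term in \eqref{master} is a vanishing tadpole. The remaining traces are given by the polygon integrals
\begin{equation}\label{Ik}
I_k(\q_1,\ldots,\q_k)=\int[\dd\ell]\prod_{a=1}^k\frac1{(\vec\ell-\vec p_a)^2},\qquad\vec p_a=\q_1+\dots+\q_a ,
\end{equation}
whose closed forms are listed in Appendix \ref{app:poly}. The function $U=-\D^2\z-\frac12(\D\z)^2$ is only quadratic in $\z$. Its non-zero functional derivatives in momentum space are
\begin{equation}
U_{\{i\}}=q_i^2,\qquad U_{\{i,j\}}=d_{ij}\equiv\q_i\cdot\q_j .
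\end{equation}
Differentiating \eqref{master} $n$ times, we obtain every scalar vertex:
\begin{equation}\label{vertices}
A\,\Gamma_{\z^n}=\sum_{k\geq2}2^{5-k}\rho_k\sum_{(B_1,\ldots,B_k)}I_k(\q_{B_1},\ldots,\q_{B_k})\prod_{a=1}^kU_{B_a}.
\end{equation}
The inner sum runs over ordered partitions of $\{1,\ldots,n\}$ into $k$ blocks of size one or two, taken modulo cyclic rotation, and $\q_B=\sum_{i\in B}\q_i$.

Using $I_2=1/(8q)$ and $I_3=1/(8q_1q_2q_3)$, the first two cases are $A\Gamma_{\z\z}=q^3$ and $A\Gamma_{\z\z\z}=F(q_1,q_2,q_3)$, where
\begin{align}\label{F}
F(q_1,q_2,q_3)&=\rho_3\,q_1q_2q_3+q_1d_{23}+q_2d_{13}+q_3d_{12}\nn\\
&=\rho_3\,q_1q_2q_3+\frac12\sum_iq_i^3-\frac12\sum_{i\neq j}q_iq_j^2 .
\end{align}
The power spectrum is therefore $P(q)=A/q^3$, with $\Delta_S^2=A/2\pi^2$, and the bispectrum is $-A^2F/\prod_iq_i^3$. Equating the latter to $\frac{18}5\fnl A^2/q^6$ at equal momenta gives
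\begin{equation}\label{fnl}
\fnl=\frac5{36}\,(3-2\rho_3).
\end{equation}
For $\rho_3=1$ we recover both the shape and the amplitude found in \cite{MS}. The dependence on $\xi$ was first studied in \cite{KN}.

For $n=4$, equation \eqref{vertices} gives
\begin{equation}\label{G4}
A\,\Gamma_{\z\z\z\z}=\frac{d_{12}d_{34}+\rho_3(d_{12}\,q_3q_4+d_{34}\,q_1q_2)}{q_{12}}+4\rho_4\,I_4(\q_1,\q_3,\q_2,\q_4)+2\text{ perms},
\end{equation}
where the permutations run over the pairings $12|34$, $13|24$ and $14|23$.

\subsection{Vertices involving gravitons}
\label{sec:grav}

The transverse traceless part of the stress tensor 2-point function does not depend on the $\xi_J$. It equals $(\cN_A+\cN_\phi+2\cN_\psi)\bN^2q^3\,\Pi_{ijkl}/256$, where $\Pi_{ijkl}$ is the transverse traceless projector \cite{BMS}. Since $\g_{ij}$ couples to $T_{ij}/2$,
\begin{equation}\label{Ggg}
A\,\Gamma_{\g\g}=2q^3/r .
\end{equation}
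Summing over the two polarisations confirms that $r$ in \eqref{params} is the tensor-to-scalar ratio.

To linear order in $\g$ we have $\hat R=0$, and
\begin{equation}
\delta\hat G=-G\,\g_{ij}\D_i\D_j\,G,\qquad\delta U=\g_{ij}\D_i\D_j\z+O(\g\z^2).
\end{equation}
The $k=1$ term of \eqref{master} vanishes at this order, because no scalar $\hat G(x,x)$ can be built linearly from a transverse traceless tensor. The terms with $k\geq3$ contain at least three factors of $\z$. The $\z\z\g$ vertex thus comes entirely from the term $(4/A)\Tr(\hat GU)^2$:
\begin{equation}
A\,\Gamma_{\z\z\g}=-(q_1+q_2)\,e_{ij}q_1^iq_1^j+16\,q_1^2q_2^2\int[\dd\ell]\,\frac{e_{ij}\ell^i\ell^j}{\ell^2(\vec\ell+\q_1)^2(\vec\ell+\q_1+\q_2)^2}.
\end{equation}
Here the first term arises from $\delta U$ and the second from $\delta\hat G$, and we used $e_{ij}q_2^j=-e_{ij}q_1^j$. Evaluating the integral as in Appendix \ref{app:tensor}, we find
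\begin{equation}\label{Gzzg}
A\,\Gamma_{\z\z\g}=-e_{ij}q_1^iq_1^j\,F^\g_{12},\qquad F^\g_{12}=q_1+q_2-\frac{q_1q_2(q_1+q_2+2q_{12})}{(q_1+q_2+q_{12})^2}.
\end{equation}
For minimal and conformal couplings this vertex was computed in \cite{BMS}. We see that its form is the same for all $\xi_J$.

We will not need the other graviton vertices, but it is useful to know their size. At fixed $\rho_k$, vertices with at least one $\z$ leg are of order $1/A$, pure graviton vertices are of order $1/(rA)$, and the graviton propagator is of order $rA$. Consider a tree whose external legs are all scalars. Each connected cluster of graviton lines ends on at least two vertices with $\z$ legs, so it has more lines than pure graviton vertices. Graviton exchange is therefore suppressed by at least one power of $r$, and the vertices \eqref{vertices} determine every $n$-point function of $\z$ up to terms of order $rA^{n-1}$.

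\section{Holographic prediction for the trispectrum}
\label{sec:tri}

\subsection{The shape}

We write
\begin{equation}
\lla\z(\q_1)\z(\q_2)\z(\q_3)\z(\q_4)\rra_c=\frac{A^3\,\cT}{\prod_iq_i^3},\qquad\cT=\cT_{12|34}+\cT_{13|24}+\cT_{14|23}.
\end{equation}
Inserting \eqref{F}, \eqref{G4}, \eqref{Ggg}, \eqref{Gzzg} and the box integral \eqref{box} into \eqref{tri_formula}, we obtain
\begin{align}\label{tri}
\cT_{12|34}={}&\frac{F(q_1,q_2,q_{12})\,F(q_3,q_4,q_{12})}{q_{12}^3}-\frac{d_{12}d_{34}+\rho_3(d_{12}\,q_3q_4+d_{34}\,q_1q_2)}{q_{12}}\nn\\[1ex]
&-\frac{\rho_4}2\,q_1q_2q_3q_4\,\frac{(q_1q_3+q_2q_4)\,q_{13}+(q_1q_4+q_2q_3)\,q_{14}}{q_{13}\,q_{14}\,(q_1q_2+q_3q_4+q_{13}q_{14})}\nn\\[1ex]
&+\frac r4\,\Big[2(\q_{1\perp}\cdot\q_{3\perp})^2-q_{1\perp}^2q_{3\perp}^2\Big]\frac{F^\g_{12}F^\g_{34}}{q_{12}^3},
\end{align}
where $\perp$ denotes the component orthogonal to $\q_1+\q_2$. This is our first main result. It is exact in $r$ and holds for arbitrary non-minimal couplings. For the models of \cite{MS} one sets $\rho_3=\rho_4=1$, and the trispectrum is then completely fixed by the scalar and tensor power spectra.

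\subsection{The amplitude}

Following \cite{SSZ}, we normalise the trispectrum in the tetrahedral configuration $q_i=q$, $d_{ij}=-q^2/3$. We define $\gnl$ as the amplitude of the local shape that takes the same value there, so that $\cT=\frac{216}{25}\gnl\,q^3$.

Setting $q=1$, all three diagonals equal $s=2/\sqrt3$, and
\begin{equation}
F(1,1,s)=s\Big(\rho_3-\frac13-s\Big),\qquad F^\g_{12}=2-\frac{\sqrt3}4,\qquad q_{1\perp}^2=q_{3\perp}^2=\frac23,\qquad\q_{1\perp}\cdot\q_{3\perp}=0 .
\end{equation}
The three lines of \eqref{tri} become, respectively,
\begin{equation}
\frac{\rho_3^2}s-2\rho_3+\frac23+s,\qquad-\frac{3\rho_4}{5s},\qquad-\frac{67\sqrt3-48}{384}\,r .
\end{equation}
The three pairings contribute equally, giving
\begin{equation}\label{gnl}
\gnl=\frac{25}{216}\Big[\frac{3\sqrt3}{10}\big(5\rho_3^2-3\rho_4\big)-6\rho_3+2+2\sqrt3-\frac{67\sqrt3-48}{128}\,r\Big].
\end{equation}
For $\rho_3=\rho_4=1$ this is \eqref{gnl_intro}, or numerically $\gnl\approx0.0583-0.0615\,r$.

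For general couplings, the Cauchy--Schwarz inequality $\cN_3^2\le\cN_2\cN_4$ implies $\rho_4\geq\rho_3^2$. Eliminating $\rho_3$ by means of \eqref{fnl}, we obtain a relation between observables that every model in the class must obey:
\begin{equation}\label{ineq}
\gnl\;\le\;\frac{9\sqrt3}{10}\,\fnl^2+\frac{10-3\sqrt3}4\,\fnl-\frac{700-335\sqrt3}{864}-\frac{25\,(67\sqrt3-48)}{27648}\,r .
\end{equation}
Equality holds if and only if all non-zero $c_M$ are equal.

\subsection{Soft limits}

The inflationary consistency relations played no part in our calculation, so they provide a test of \eqref{tri}.

Consider first $q_4\to0$. From \eqref{F}, $F(q_3,q_4,q_{34})=(\rho_3-1)q_3^2q_4+O(q_4^2)$. The second line of \eqref{tri} tends to $-\rho_4q_3^2q_4/2$, and the third is $O(q_4^2)$. Hence
\begin{align}\label{soft}
\cT={}&-\Big[\frac{d_{34}}{q_3}\,(d_{12}+\rho_3q_1q_2)+2\text{ perms}\Big]\nn\\
&+q_4\sum_{i=1}^3\Big[(\rho_3-1)\frac{F(q_1,q_2,q_3)}{q_i}+\frac12(\rho_3-\rho_4)\,q_i^2\Big]+O(q_4^2).
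\end{align}
There is no term of order $q_4^0$, as the dilatation consistency relation requires for a scale-invariant bispectrum.

The special conformal relation \cite{CNS} states that the term linear in $\q_4$ in the trispectrum is $-\frac12P(q_4)\sum_id_{i4}(\D_i^2+4q_i^{-1}\D_i)$ acting on the bispectrum, where here $\D_i=\D/\D q_i$. It therefore predicts the contribution $\frac12\sum_id_{i4}(\D_i^2-2q_i^{-1}\D_i)F$ to $\cT$. From \eqref{F},
\begin{equation}
\Big(\D_3^2-\frac2{q_3}\D_3\Big)F=q_1+q_2+q_3-\frac2{q_3}\,(d_{12}+\rho_3q_1q_2).
\end{equation}
The symmetric term drops out by momentum conservation, and we recover exactly the first line of \eqref{soft}. The second line, which is non-analytic in $\q_4$, vanishes for the models of \cite{MS}.

Next consider the collapsed limit $q_{12}\to0$. Here $F^\g_{12}\to3q_1/2$, and the graviton term gives
\begin{equation}
\lla\z\z\z\z\rra_c\to\frac{9r}{16}\,P(q_{12})P(q_1)P(q_3)\sin^2\theta_1\sin^2\theta_3\cos2\chi ,
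\end{equation}
where $\theta_i$ is the angle between $\q_i$ and $\q_1+\q_2$, and $\chi$ is the angle between $\q_{1\perp}$ and $\q_{3\perp}$. This agrees with the relation derived in \cite{SSV}.

The $r$-independent part of $\cT$ has no $q_{12}^{-3}$ singularity, so $\tau_{NL}=0$ at this order. Its leading behaviour is
\begin{equation}
\cT\big|_{r=0}=-(\rho_4-\rho_3^2)\,\frac{q_1^2q_3^2}{q_{12}}+O(q_{12}^0).
\end{equation}
The residue measures the spread of the non-minimal couplings, and vanishes precisely when \eqref{ineq} is saturated.

\section{Holographic prediction for all cumulants}
\label{sec:cum}

Let $f(|\x|)$ be a smooth, rapidly decaying window function with unit integral, and define
\begin{equation}
\z_R=\int\dd^3x\,R^{-3}f(|\x|/R)\,\z(\x),\qquad\delta\z=\z_{R_1}-\z_{R_2},\qquad L=\ln(R_2/R_1).
\end{equation}
Thus $\delta\z$ is the curvature perturbation on the scale $R_1$, measured relative to its mean over a region of size $R_2$. In this section we compute the part of each of its cumulants that grows with $L$.

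\subsection{Reduction to one dimension}

The generating function $\ln\langle e^{j\,\delta\z}\rangle$ is the stationary value of $j\,\delta\z-\Gamma$. As a power series in $j$ the stationary point is unique, and it is therefore rotationally invariant. A rotationally invariant symmetric tensor has the form $a(q)\delta_{ij}+b(q)q_iq_j$, which has no transverse traceless part. Hence $\g_{ij}=0$ to all orders in $j$, and graviton exchange makes no contribution to any cumulant of $\delta\z$.

For a radial profile, we set $t=\ln|\x|$ and $y=-\dd\z/\dd t$. Then \eqref{U} becomes
\begin{equation}
u\equiv|\x|^2U=\frac{\dd y}{\dd t}+y-\frac12y^2 .
\end{equation}
The multipole expansion of the propagator reads
\begin{equation}
G(\x,\x\,')=e^{-(t+t')/2}\sum_{l,m}\frac{e^{-\nu|t-t'|}}{2\nu}\,Y_{lm}(\hat x)Y^*_{lm}(\hat x'),\qquad\nu=l+\frac12 .
\end{equation}
When this is inserted in \eqref{master}, the powers of $e^t$ cancel and the angular integrals give a factor $2l+1=2\nu$. We are left with
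\begin{equation}\label{oneD}
\Gamma=\frac{32}A\sum_{k\geq2}\frac{\rho_k}{k\,2^k}\sum_{l\geq0}2\nu\int\prod_{a=1}^k\Big[\dd t_a\,u(t_a)\,\frac{e^{-\nu|t_a-t_{a+1}|}}{2\nu}\Big],\qquad t_{k+1}=t_1 .
\end{equation}
This is a translation-invariant action for the single variable $y(t)$. The observable is also linear in $y$. Indeed, $\z_R=\int\dd t\,h(t-\ln R)\,\z(t)$ with $h(t)=4\pi e^{3t}f(e^t)$, and so
\begin{equation}\label{obs}
\delta\z=\int_{\ln R_1}^{\ln R_2}\dd t'\int\dd t\,h(t-t')\,y(t).
\end{equation}
Note that $h$ is a Schwartz function with unit integral.

\subsection{Summing the tree diagrams}

We first show that the growth with $L$ is controlled by constant $y$. In frequency space, the quadratic kernel of \eqref{oneD} is
\begin{equation}
\frac8A\,(1+\omega^2)\sum_{l\geq0}\frac2{\omega^2+4\nu^2}=\frac{1+\omega^2}{\Delta_S^2}\,\frac{\tanh(\pi\omega/2)}{\pi\omega/2},
\end{equation}
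which has no real zeros. The kernel multiplying $u^k$ in \eqref{oneD} is positive. Its $l$th term, integrated over the $k-1$ differences of the $t_a$, is proportional to $\nu^{2-2k}$. This is summable for all $k\geq2$, and the higher moments converge faster.

Consequently the tree-level $n$-point function $M_n(\omega_i)$ of $y$, with the delta function removed, is smooth and has polynomially bounded derivatives. After convolving each leg with $h$, its Fourier transform $m_n(t_1,\ldots,t_n)$ is a Schwartz function of the differences of the $t_i$, with total integral $M_n(0)$. For the same reason the perturbative solution $y(t)$ decays rapidly in both directions, so that $\z$ is bounded and may be taken to vanish at infinity.

By \eqref{obs}, the $n$th cumulant is the integral of $m_n$ with all $t_i$ in an interval of length $L$. A configuration of width $w=\max t_i-\min t_i$ can be translated through a range $\max(L-w,0)$ inside this interval. Thus
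\begin{equation}
\langle\delta\z^{\,n}\rangle_c=\int\dd^{n-1}t\;m_n\max(L-w,0)=L\,M_n(0)+O(L^0).
\end{equation}
The coefficient of $L$ is independent of the window function.

When all external frequencies of a tree vanish, so do all internal ones. The $M_n(0)$ are therefore generated by the action per unit length at constant $y$, which we denote $\cE(y)/\Delta_S^2$. For constant $u$, the integral in \eqref{oneD} per unit length is $u^k\int(\dd\omega/2\pi)(\omega^2+\nu^2)^{-k}$. With $v=c_Mu/2$, the sum over $k$ is then
\begin{equation}
2\nu\sum_{k\geq2}\frac{v^k}k\int\frac{\dd\omega}{2\pi}\frac1{(\omega^2+\nu^2)^k}=2\nu\Big(\nu-\sqrt{\nu^2-v}-\frac v{2\nu}\Big)=\Big(\nu-\sqrt{\nu^2-v}\Big)^2 ,
\end{equation}
and we arrive at
\begin{equation}\label{E}
\cE(y)=\frac{16}{\pi^2\cN_2}\sum_M\sum_{l=0}^\infty\bigg(l+\frac12-\sqrt{\Big(l+\frac12\Big)^2-\frac{c_M}4\,y(2-y)}\;\bigg)^2 .
\end{equation}
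The sum converges and is analytic near $y=0$.

This establishes \eqref{cum_intro}, with $\sum_nC_nj^n/n!$ equal to the stationary value of $jy-\cE(y)$. The stationary point $y=\sum_nC_nj^{n-1}/(n-1)!$ solves $\cE'(y)=j$, so Lagrange inversion gives
\begin{equation}\label{Cn}
C_n=\frac{\dd^{n-2}}{\dd y^{n-2}}\Big(\frac y{\cE'(y)}\Big)^{n-1}\bigg|_{y=0},\qquad n\geq2 .
\end{equation}
Equations \eqref{E} and \eqref{Cn} are our second main result. For the models of \cite{MS}, the sum over $M$ cancels the factor $1/\cN_2$ and one simply sets $c_M=1$. Every $C_n$ is then independent of $N$, of the field content and of $r$.

Explicitly, with $u=y-y^2/2$,
\begin{equation}
\cE=\frac{u^2}2+\frac{\pi^2\rho_3}{24}\,u^3+\frac{\pi^4\rho_4}{192}\,u^4+\frac{17\pi^6\rho_5}{23040}\,u^5+\ldots,
\end{equation}
from which $C_2=1$ and
\begin{equation}\label{C34}
C_3=3-\frac{\pi^2}4\rho_3,\qquad C_4=24-3\pi^2\rho_3+\frac{\pi^4}{16}\big(3\rho_3^2-2\rho_4\big).
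\end{equation}
The coefficient of $\rho_ku^k$ in $\cE$ is a rational multiple of $\pi^{-2}\sum_l\nu^{2-2k}$, and hence of $\pi^{2k-4}$. For $\rho_k=1$, each $C_n$ is thus a polynomial in $\pi^2$ of degree $n-2$ with rational coefficients:
\begin{align}
C_3&=3-\frac{\pi^2}4\approx0.533,\qquad\quad C_4=24-3\pi^2+\frac{\pi^4}{16}\approx0.479,\nn\\
C_5&=315-\frac{105\pi^2}2+\frac{35\pi^4}{16}-\frac{\pi^6}{96}\approx-0.086 .
\end{align}

\subsection{Comparison with momentum space}

The coefficient $C_3$ may also be found by integrating the bispectrum over all triangles, per logarithmic interval of the overall scale. Scaling the longest side to one, this gives
\begin{align}
C_3&=-\frac32\int_0^1\dd x\int_{1-x}^1\dd x'\,\frac{F(x,x',1)}{x^2x'^2}\nn\\
&=\frac34\int_0^1\dd x\Big[x+\frac32-\frac1x-\Big(1-\frac{2\rho_3}x+\frac1{x^2}\Big)\ln(1-x)\Big]=3-\frac{\pi^2}4\rho_3 ,
\end{align}
in agreement with \eqref{C34}.

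For the first line of the trispectrum \eqref{tri}, the integrals over $\q_1$ and $\q_3$ at fixed $\q_1+\q_2$ factorise. We need
\begin{equation}
\int\frac{[\dd q_1]}{q_1^3q_2^3}\,\big\{F,\;d_{12},\;q_1q_2\big\}=\Big\{-\frac{C_3}{2\pi^2},\;-\frac1{2\pi^2q_{12}},\;\frac1{8q_{12}}\Big\}.
\end{equation}
The first of these is the integral just computed, the second is the Fourier transform of $-(\D\ln|\x|)^2/4\pi^4$, and the third is $I_2$. Summing over pairings, the contribution to $C_4$ is $3(C_3^2-1+\pi^2\rho_3/2)$. This reproduces all the $\rho_4$-independent terms in \eqref{C34}. The graviton term vanishes on averaging over $\chi$, as it should.

\section{Discussion}
\label{sec:disc}

We have extended the holographic predictions for a non-geometric early universe from three points to arbitrary order. The main results are the complete trispectrum \eqref{tri}, the scalar vertices \eqref{vertices}, and the formula \eqref{Cn} for all cumulants. They show that the universality of $\fnl=5/36$ is not special to the bispectrum. At leading order, $\z$ enters the partition function only through the potential $U$ in a Schr\"odinger operator. In the models of \cite{MS} every non-conformal field sees the same potential, so the number of such fields can be absorbed into the amplitude of the power spectrum.

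For these models the trispectrum is far below present sensitivity, and any detection in the near future would exclude them. With general non-minimal couplings, $\fnl$ can take any value. The inequality \eqref{ineq} is then a test that cannot be evaded by adjusting the couplings. For example, a large positive $\gnl$ requires an $|\fnl|$ at least of order $\sqrt{\gnl}$.

Several questions remain. We have not evaluated the $O(r)$ graviton exchange terms in momentum-space correlators with five or more points, although they are determined by \eqref{master} and are absent from the cumulants. Corrections of order $\geff^2$ require two-loop diagrams and will depend on the interactions. Finally, \eqref{E} suggests a large-deviation form $\exp[-L\,\cE(\delta\z/L)/\Delta_S^2]$ for the distribution of $\delta\z$. We have derived only its expansion about $\delta\z=0$. Whether the same saddle point governs the far tails is a non-perturbative question that our methods do not address. It may be useful here that the spectral sum in \eqref{E} also controls the large-charge sector of the $O(N)$ model \cite{LargeQ}, where the same reduction to a cylinder is employed.

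\appendix

\section{Polygon integrals}
\label{app:poly}

Let $p_{ab}=|\vec p_a-\vec p_b|$ and $D_a=(\vec\ell-\vec p_a)^2$. The integrals \eqref{Ik} with $k=2,3$ are standard:
\begin{equation}
I_2=\frac1{8p_{12}},\qquad I_3=\frac1{8p_{12}p_{23}p_{13}} .
\end{equation}
In three dimensions all higher polygons reduce to triangles \cite{Melrose}. For generic momenta the result may be written as \cite{HKLM} (see also \cite{DeLee})
\begin{equation}
I_k=\sum_{a<b<c}\frac1{8p_{ab}p_{bc}p_{ac}}\;\mathrm{Re}\prod_{d\neq a,b,c}\frac1{D_d(\vec\ell_{abc})},
\end{equation}
where $\vec\ell_{abc}$ is either of the two complex conjugate solutions of $D_a=D_b=D_c=0$.

The box has a more compact form, familiar from higher-spin de Sitter gravity \cite{ADMS,DeLee}. We include a short derivation. For generic points, the matrix $p_{ab}^2$ is invertible and the four $\vec p_a$ lie on a unique sphere, with centre $\vec o$ and radius $R$. Define $\mu_a$ by $\sum_a\mu_ap_{ab}^2=1$ for each $b$. The function $1-\sum_a\mu_aD_a$ is a linear combination of $\ell^2$, $\vec\ell$ and $1$ that vanishes at all four points. It is therefore a multiple of $Q=(\vec\ell-\vec o)^2-R^2$.

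Under inversion in the sphere, with $\eta=R^2/(\vec\ell-\vec o)^2$, we have $\dd^3\ell\to\eta^3\dd^3\ell$, $D_a\to\eta D_a$ and $Q\to-\eta Q$. The absolutely convergent integral of $Q/\prod_aD_a$ thus equals minus itself and vanishes. It follows that $I_4=\frac18\sum_a\mu_aT_a$, where $1/T_a$ is the product of the three edges not meeting at $\vec p_a$.

Now let $P_b=\prod_{a\neq b}p_{ab}$ and $E=p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23}$. Placing the terms over a common denominator shows that $\sum_bp_{ab}^2/P_b=E\,T_a$. Hence $I_4=(8E)^{-1}\sum_b1/P_b$, or in terms of the external momenta,
\begin{equation}\label{box}
I_4(\q_1,\q_2,\q_3,\q_4)=\frac{(q_1q_2+q_3q_4)\,q_{12}+(q_1q_4+q_2q_3)\,q_{14}}{8\,q_1q_2q_3q_4\,q_{12}\,q_{14}\,(q_1q_3+q_2q_4+q_{12}q_{14})}.
\end{equation}
Planar configurations follow by continuity.

\section{The tensor triangle}
\label{app:tensor}

Let $e_{ij}$ be traceless and transverse to $\vec s=\q_1+\q_2$. We evaluate the integral in Section \ref{sec:grav} by converting it to triple-$K$ form, following \cite{BMSK}. Introduce Schwinger parameters $a_0,a_1,a_2$ for the three propagators, with sum $a_t$. After completing the square, only the shift of $\vec\ell$ by $-a_1\q_1/a_t$ survives contraction with $e_{ij}$. The integral is therefore $e_{ij}q_1^iq_1^j\,\mathcal J$, where
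\begin{equation}
\mathcal J=\int\frac{\dd^3a}{(4\pi a_t)^{3/2}}\Big(\frac{a_1}{a_t}\Big)^2e^{-b_1q_1^2-b_2q_2^2-b_3s^2},\qquad(b_1,b_2,b_3)=\frac{(a_0a_1,\;a_1a_2,\;a_0a_2)}{a_t}.
\end{equation}
In terms of the $b_i$, we have $\dd^3a/a_t^{3/2}=\dd^3b/(b_1b_2b_3)^{1/2}$ and
\begin{equation}
\Big(\frac{a_1}{a_t}\Big)^2=\frac1{b_3^2\big(\sum_ib_i^{-1}\big)^2}=\frac1{8b_3^2}\int_0^\infty\dd x\,x^3\exp\Big(-\sum_i\frac{x^2}{4b_i}\Big).
\end{equation}
The integrals over the $b_i$ now factorise. Using
\begin{equation}
\int_0^\infty\frac{\dd b}{b^{1/2}}\,e^{-bq^2-x^2/4b}=\frac{\sqrt\pi}q\,e^{-qx},\qquad\int_0^\infty\frac{\dd b}{b^{5/2}}\,e^{-bs^2-x^2/4b}=\frac{4\sqrt\pi}{x^3}\,(1+sx)\,e^{-sx},
\end{equation}
we obtain
\begin{equation}
\mathcal J=\frac1{16q_1q_2}\int_0^\infty\dd x\,(1+sx)\,e^{-(q_1+q_2+s)x}=\frac{q_1+q_2+2s}{16\,q_1q_2\,(q_1+q_2+s)^2},
\end{equation}
which gives \eqref{Gzzg}.

\end{document}
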